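\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\W}{\mathbf W}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\bc}{\mathbf c}
\newcommand{\one}{\mathbf 1}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\mathrm d}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Var}{Var}

\title{The tail $\sigma$-field of the neutron branching process\\
and of other supercritical branching processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
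\maketitle

\begin{abstract}
The neutron transport equation governs the mean of a spatial branching process. In the supercritical regime, Harris, Horton and Kyprianou proved a strong law of large numbers: to leading order, the population is a deterministic profile multiplied by one random variable. We determine everything that the population remembers in the long run. Under a density condition on the collision law, its tail $\sigma$-field is generated by finitely many martingale limits, one for each eigenvalue whose real part strictly exceeds half the leading eigenvalue. These limits have a joint density on survival, so none is redundant. The proof is a controlled coupling, developed for general non-local branching. It also identifies the tail $\sigma$-field of every supercritical, positively regular multi-type Galton--Watson process with finite variance, and of balanced irreducible P\'olya urns. In particular, census reconstruction on trees is impossible at the Kesten--Stigum threshold for every ergodic channel.
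\end{abstract}

\section{Introduction}

A supercritical chain reaction begins with a few neutrons, whose history is random, and ends with so many that its evolution is almost deterministic. This article asks how much of the randomness remains visible at large times.

We use the model of \cite{HKV,HHK}. Positions lie in a non-empty, bounded, open, convex set $D\subset\R^3$ with smooth boundary. Velocities lie in $V=\{\upsilon\in\R^3:\upsilon_{\min}\le|\upsilon|\le\upsilon_{\max}\}$, where $0<\upsilon_{\min}<\upsilon_{\max}<\infty$. The backward neutron transport equation (NTE) is
\begin{equation}\label{NTE}
\frac{\partial\psi_t}{\partial t}=\upsilon\cdot\nabla\psi_t-(\sigma_{\mathtt s}+\sigma_{\mathtt f})\psi_t
+\int_V(\sigma_{\mathtt s}\pi_{\mathtt s}+\sigma_{\mathtt f}\pi_{\mathtt f})(r,\upsilon,\upsilon')\,\psi_t(r,\upsilon')\,\dd\upsilon',
\end{equation}
with $\psi_0=g$, and with $\psi_t=0$ at boundary points for outgoing velocities. Here $\sigma_{\mathtt s}(r,\upsilon)$ and $\sigma_{\mathtt f}(r,\upsilon)$ are the scattering and fission rates, $\pi_{\mathtt s}$ is the density of the velocity after scattering, and $\pi_{\mathtt f}$ is the mean density of the velocities released in a fission.

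\subsection{Neutron branching process}

In the neutron branching process (NBP), neutrons fly independently in straight lines and are lost when they leave $D$. At rate $\sigma_{\mathtt s}$ a neutron draws a new velocity from $\pi_{\mathtt s}$. At rate $\sigma_{\mathtt f}$ it is replaced by a random, possibly empty, family of neutrons whose velocities have intensity $\pi_{\mathtt f}$. We call either event a \emph{collision}. Let $X_t$ be the point measure on $D\times V$ of the neutrons alive at time $t$. It carries no labels and no genealogy. The expectation semigroup $\psi_t[g](x)=\E_{\delta_x}\ip g{X_t}$ solves \eqref{NTE} in the mild sense \cite{HKV}.

We make the following assumptions. The first four are those of the strong law in \cite{HHK}.
\begin{description}
\item[(H1)] $\sigma_{\mathtt s},\sigma_{\mathtt f},\pi_{\mathtt s},\pi_{\mathtt f}$ are bounded and measurable.
\item[(H2)$^*$] $\sigma_{\mathtt s}\pi_{\mathtt s}+\sigma_{\mathtt f}\pi_{\mathtt f}$ is bounded away from zero.
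\item[(H3)$^*$] $\sigma_{\mathtt f}\pi_{\mathtt f}$ is bounded away from zero for $r$ in some ball compactly contained in $D$.
\item[(H4)] A fission releases at most $n_{\max}$ neutrons.
\item[(H5)] For $k\ge1$, the rate of collisions from which exactly $k$ neutrons emerge has a bounded density $\kappa_k(r,\upsilon;\upsilon_1,\dots,\upsilon_k)$ in the outgoing velocities, scattering being counted under $k=1$. Moreover $\kappa_1>0$.
\end{description}
For example, (H5) holds if $\sigma_{\mathtt s}\pi_{\mathtt s}>0$ and fission neutrons are emitted independently from a bounded spectrum. No continuity of the cross-sections is assumed.

\subsection{Lead order asymptotics}

The first-order behaviour of the NBP is known, both in mean and almost surely.

\begin{theorem}[Horton, Kyprianou and Villemonais \cite{HKV}]\label{PF}
Assume (H1), (H2)$^*$, (H3)$^*$ and (H4). There are $\lambda_*\in\R$, $\varepsilon>0$ and bounded functions $\varphi>0$ and $\tilde\varphi>0$ a.e., with $\ip\varphi{\tilde\varphi}=1$, such that $\psi_t[\varphi]=\e^{\lambda_*t}\varphi$ and, for bounded measurable $g$,
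\[
\big\|\e^{-\lambda_*t}\varphi^{-1}\psi_t[g]-\ip g{\tilde\varphi}\big\|_\infty=O(\e^{-\varepsilon t}),\qquad t\to\infty.
\]
If $\lambda_*>0$, the martingale $\e^{-\lambda_*t}\ip\varphi{X_t}$ converges almost surely and in $L^2$ to a limit $W$, and $\{W=0\}$ coincides almost surely with extinction.
\end{theorem}

\begin{theorem}[Harris, Horton and Kyprianou \cite{HHK}]\label{SLLN}
Under the same assumptions, if $\lambda_*>0$, then $\e^{-\lambda_*t}\ip g{X_t}\to\ip g{\tilde\varphi}W$ almost surely for every measurable, directionally continuous $g$ with $0\le g\le\varphi$.
\end{theorem}

Strong laws of this kind go back to \cite{KS1,AH}; see \cite{AD,BBC} for recent general versions.

\subsection{The tail $\sigma$-field at supercriticality}

Theorem \ref{SLLN} extracts one random variable from the distant future of $X$. Everything that can be extracted, by linear or non-linear statistics and at any level of precision, makes up the tail $\sigma$-field
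\[
\cT=\bigcap_{t\ge0}\sigma(X_s:s\ge t).
\]
Identifying $\cT$ is the same as identifying all bounded martingales of the form $h_t(X_t)$, that is, the space-time Poisson boundary of $X$.

Let $\lambda_*>0$ and $T=6\operatorname{diam}(D)/\upsilon_{\min}$. The operator $\psi_T$ is compact (see Section \ref{sec:NBP}; eventual compactness of transport semigroups goes back to J\"orgens \cite{J}). Write its non-zero eigenvalues as $\e^{\alpha T}$. Finitely many of them satisfy
\begin{equation}\label{large}
\operatorname{Re}\alpha>\lambda_*/2 .
\end{equation}
Let $m$ be their number, counted with algebraic multiplicity. Let $f^+=(f_1,\dots,f_m)$ be a real basis of the sum of their generalised eigenspaces, with $f_1=\varphi$, and define the matrix $A_+$ by $\psi_T[f^+]=A_+f^+$. Put
\[
\W=\lim_{n\to\infty}A_+^{-n}\ip{f^+}{X_{nT}}\in\R^m .
\]
This is a martingale limit, and its first coordinate is $W$. Our main result says that $\W$ is all there is.

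\begin{theorem}\label{main}
Assume (H1), (H2)$^*$, (H3)$^*$, (H4), (H5) and $\lambda_*>0$. Let $X_0$ be any random finite configuration.
\begin{itemize}
\item[(i)] $\cT=\sigma(\W)$ up to null sets.
\item[(ii)] On survival, the law of $\W$ is absolutely continuous on $\R^m$.
\item[(iii)] For any two finite configurations $\mu$ and $\nu$,
\[
\lim_{t\to\infty}\big\|\P_\mu(X_t\in\cdot)-\P_\nu(X_t\in\cdot)\big\|_{\rm TV}
=\big\|\P_\mu(\W\in\cdot)-\P_\nu(\W\in\cdot)\big\|_{\rm TV}.
\]
\end{itemize}
\end{theorem}

Thus the process retains exactly $m$ real numbers. An observer who knows the position and velocity of every neutron at a late time learns asymptotically no more about the origin of the reaction than one who knows $\W$. If $\varepsilon\ge\lambda_*/2$ in Theorem \ref{PF}, then $m=1$, and every tail event is decided by the limit in Theorem \ref{SLLN}. Eigenvalues on the line $\operatorname{Re}\alpha=\lambda_*/2$ are allowed, with any Jordan structure, and they contribute nothing.

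The method also settles the classical case of finitely many types, with no aperiodicity or non-degeneracy condition on the offspring laws.

\begin{theorem}\label{GW}
Let $(X_n)$ be a Galton--Watson process with finitely many types, finite offspring variances, and a primitive mean matrix $M$ with Perron root $\rho>1$. Suppose that $X_0$ is deterministic or, more generally, takes finitely many values from all of which a common configuration can be reached at a common time. Define $\W$ as above from the eigenvalues of $M$ of modulus greater than $\sqrt\rho$. Then the tail $\sigma$-field of $(X_n)$ equals $\sigma(\W)$ up to null sets.
\end{theorem}

As far as we know, both theorems are new. The closest earlier results concern a single type, where the tail $\sigma$-field is generated by $W$; see Lootgieter \cite{L} and Cohn \cite{C}, and Overbeck \cite{O} for related Martin boundaries. Kaimanovich and Woess \cite{KW} discuss the tail boundary of branching Markov chains and construct quotients of it. For two-colour urns, Blackwell and Kendall \cite{BK} found the boundary of P\'olya's urn, and Freedman \cite{F} proved tail triviality for Friedman's urn when the second eigenvalue is small. Mossel and Peres \cite{MP} proved that the census of a broadcast process on a regular tree forgets the root below the Kesten--Stigum threshold. Corollaries \ref{census} and \ref{urn} complete the last two results.

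The threshold \eqref{large} is familiar from fluctuation theory, where it separates martingale limits from Gaussian limits \cite{KS2,Ja,DH}. Those theorems describe finitely many linear statistics at a time. They do not rule out further information in the fine structure of the configuration, and some hypothesis beyond the mean semigroup is needed to do so (see Section \ref{sec:end}).

Our proof takes two populations of size about $N$ whose $f^+$-coordinates differ by $O(\sqrt N)$. We change the law of one of them, at a bounded cost in relative entropy, so that the two can eventually be made identical, particle for particle. Three ingredients are borrowed. Coupling by controlling finitely many unstable modes comes from stochastic partial differential equations \cite{H,M}. Critical modes are treated by null control with vanishing energy, which Priola and Zabczyk \cite{PZ} linked to Liouville theorems for Ornstein--Uhlenbeck processes. Extracting fair coins from a sum of independent variables is in the spirit of Mineka \cite{Mi}.

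\section{Coupling of branching populations}

The argument uses few features of neutron transport, so we give it for a general non-local branching process in discrete time.

\subsection{The general branching Markov setup}

Let $E$ be a standard Borel space and $\cM$ the space of finite point measures on $E$. A particle at $x$ is replaced, independently of the others, by a family with law $Q(x,\cdot)$ on $\cM$. This defines a Markov chain $(X_n)$ on $\cM$, with kernel $Q(\mu,\cdot)$ and natural filtration $(\cF_n)$. Put $Mg(x)=\E_{\delta_x}\ip g{X_1}$. We write $\|g\|$ for the supremum norm and $|\mu|$ for the total variation mass of a signed measure.
\begin{description}
\item[(M1)] $\sup_x\E_{\delta_x}|X_1|^2<\infty$.
\item[(M2)] There are $\rho>1$, a bounded $\varphi\ge0$ and a finite measure $\pi$ with $\ip\varphi\pi=1$ such that $\|\rho^{-n}M^ng-\ip g\pi\varphi\|\to0$, uniformly over $\|g\|\le1$.
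\item[(M3)] The family $\{Q(x,\cdot):x\in E\}$ is totally bounded in total variation.
\item[(M4)] $M(x,\cdot)\ll\pi$ for all $x$. If $\pi(F)>0$, then the set of $x$ with $Q(x,\{0\})>0$ and $Q(x,\{\delta_y:y\in F\})>0$ has positive $\pi$-measure.
\end{description}

By (M3), for each $\epsilon>0$ there is a finite measurable partition of $E$ such that the families $Y,Y'$ of two particles in the same part can be coupled with $\P(Y\ne Y')\le\epsilon$. By (M1) and the Cauchy--Schwarz inequality, $\E|Y-Y'|\le C\sqrt\epsilon$. Hence $M$ is a norm limit of finite-rank operators, and so is compact. We fix one such partition $E_1,\dots,E_J$ for which
\begin{equation}\label{cells}
\E|Y-Y'|\le\tfrac12 .
\end{equation}
Its parts are called \emph{cells}. For a signed measure $\Delta$, put
\[
\bc(\Delta)=(\Delta(E_1),\dots,\Delta(E_J)),\qquad[\Delta]=\sum_j|\Delta(E_j)| .
\]

Let $f^+$ and $f^0$ be real bases of the sums of the generalised eigenspaces of $M$ for the eigenvalues of modulus greater than $\sqrt\rho$ and equal to $\sqrt\rho$, respectively. We take $\varphi$ as the first entry of $f^+$. Put $f=(f^+,f^0)$, so that $Mf=Af$ with $A=\operatorname{diag}(A_+,A_0)$. Let $m$ and $\bar m$ be the lengths of $f^+$ and $f$. By compactness there is $\gamma\in(1,\sqrt\rho)$ such that each bounded $g$ decomposes as
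\begin{equation}\label{split}
g=v\cdot f+\tilde g,\qquad v\in\R^{\bar m},\qquad\|M^k\tilde g\|\le C\gamma^k\|g\|\quad(k\ge0).
\end{equation}

\begin{lem}\label{mart}
Under $\P_\mu$, the martingale $A_+^{-n}\ip{f^+}{X_n}$ converges almost surely and in $L^2$ to a limit $\W$, and
\begin{equation}\label{rate}
\E_\mu\big|\ip{f^+}{X_n}-A_+^n\W\big|^2\le C|\mu|\rho^n .
\end{equation}
If $W$ is the first coordinate of $\W$, then $\rho^{-n}\ip g{X_n}\to\ip g\pi W$ almost surely for each bounded measurable $g$.
\end{lem}

\begin{proof}
By (M2), $\E_\mu|X_k|\le C|\mu|\rho^k$. The martingale differences $\zeta_k=X_k-X_{k-1}M$ therefore satisfy $\E_\mu\ip g{\zeta_k}^2\le C|\mu|\,\|g\|^2\rho^k$. Since $\sum_j\|A_+^{-j}\|^2\rho^j<\infty$, the martingale is bounded in $L^2$, and the identity
\[
A_+^n\W-\ip{f^+}{X_n}=\sum_{k>n}A_+^{n-k}\ip{f^+}{\zeta_k}
\]
gives \eqref{rate}. For the last claim we may subtract a multiple of $\varphi$ and assume $\ip g\pi=0$. Then (M2) gives $\|M^kg\|\le C\beta^k$ for some $\beta\in(\sqrt\rho,\rho)$. So $\ip g{X_n}=\ip{M^ng}\mu+\sum_{k\le n}\ip{M^{n-k}g}{\zeta_k}$ has second moment $O(\beta^{2n})$, and the Borel--Cantelli lemma applies.
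\end{proof}

\begin{theorem}\label{general}
Assume (M1)--(M4) and let $X_0$ have any law. For every tail event $B$, the event $B\cap\{W>0\}$ belongs to $\sigma(\W)$ up to a null set. Moreover, $\P(\W\in\cdot\,,W>0)$ is absolutely continuous on $\R^m$.
\end{theorem}

The rest of this section builds the coupling, and Section \ref{sec:general} deduces the theorem.

\subsection{Matching and coins}

\begin{lem}[Matching]\label{match}
For $\mu,\nu\in\cM$ and $\Delta=\mu-\nu$, there is a coupling $(Z,Z')$ of $Q(\mu,\cdot)$ and $Q(\nu,\cdot)$ with
\[
\E|Z-Z'|\le\tfrac14|\Delta|+C[\Delta],\qquad\Var\ip g{Z-Z'}\le C\|g\|^2|\Delta| .
\]
\end{lem}

\begin{proof}
Give the particles common to $\mu$ and $\nu$ the same families in both copies. Within each cell, pair the remaining particles of $\mu$ with those of $\nu$ as far as possible, and couple each pair by \eqref{cells}. There are at most $|\Delta|/2$ pairs, and $[\Delta]$ particles are left over. This gives the first bound. The second holds because $Z-Z'$ is a sum of at most $|\Delta|$ independent terms with bounded second moments.
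\end{proof}

Suppose $\pi(F)>0$. By (M4) there are a set $S$ with $\pi(S)>0$ and a number $p\in(0,1/2)$ such that a particle at $x\in S$ can be made to reproduce as follows. With probability $2p$ it is \emph{active} and tosses a fair coin. On tails it has no children. On heads it has a single child, whose position has a law $q_x$ on $F$. If it is not active, it uses a residual law. We call $S$ a \emph{source} for the \emph{target} $F$.

We use two lists of targets. The first consists of the cells of positive $\pi$-measure; by (M4), no child is ever born in the other cells. For the second, note that the entries of $f$ are linearly independent modulo $\pi$-null functions. Indeed, a combination that vanishes $\pi$-a.e.\ is annihilated by $M$, whereas $A$ is invertible. So the support of $\pi\circ f^{-1}$ contains a basis $b_1,\dots,b_{\bar m}$ of $\R^{\bar m}$. The second list consists of the sets $F_i=\{|f-b_i|<\delta_0\}$, where $\delta_0$ is so small that
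\begin{equation}\label{basis}
\max_i\ \inf_{|b-b_i|\le\delta_0}|\theta\cdot b|\ge c|\theta|,\qquad\theta\in\R^{\bar m}.
\end{equation}
In particular, any choice of one point from each of these balls is a basis, with uniformly bounded inverse matrix.

Let $S_1,\dots,S_L$ be sources for all these targets, with a common $p$. For $N>0$, call $\nu\in\cM$ \emph{$N$-rich} if $\nu(S_l)\ge N$ for every $l$. Such a configuration contains $L$ disjoint groups of $N'=\lfloor N/L\rfloor$ particles, the $l$th group lying in $S_l$.

\begin{lem}[Coins]\label{coins}
There are constants $C,c_0>0$ such that the following hold for every $N$-rich $\nu$.
\begin{itemize}
\item[(a)] Let $d\in\Z^J$ vanish on the $\pi$-null cells. There is a coupling $(Y,Y')$ of $Q(\nu,\cdot)$ with itself such that, with probability at least $1-C|d|_1/\sqrt N$,
\[
\bc(Y-Y')=d\quad\text{and}\quad|Y-Y'|=|d|_1 .
\]
\item[(b)] Let $N\ge L$, $u\in\R^{\bar m}$ and $|u|\le c_0N$. There is a pair $(Y,Y')$ such that $Y$ has law $Q(\nu,\cdot)$, the law of $Y'$ has relative entropy at most $C|u|^2/N$ with respect to $Q(\nu,\cdot)$, and
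\[
\E\ip f{Y-Y'}=u,\qquad\E|Y-Y'|\le C|u|,\qquad\Var\ip g{Y-Y'}\le C\|g\|^2|u| .
\]
\end{itemize}
\end{lem}

\begin{proof}
In both parts the two copies share all their randomness except the outcomes of the coins.

(a) If $N<L$, the claim holds by enlarging $C$. Otherwise, suppose that $k$ particles are active in the group whose target is $E_j$. The total variation distance between the ${\rm Bin}(k,\frac12)$ law and its translate by $d_j$ is at most $|d_j|(k+1)^{-1/2}$. Except with this probability, we can couple the two numbers of heads so that they differ by $d_j$. Order the active particles uniformly at random and, in each copy, assign heads to an initial segment. The coins are then fair and independent in each copy, and on success the copies differ by exactly $|d_j|$ children in $E_j$. As $k$ is ${\rm Bin}(N',2p)$, we have $\E(k+1)^{-1/2}\le(2p(N'+1))^{-1/2}$. Now sum over $j$.

(b) Let $\bar b_i$ be the average of $\ip f{q_x}$ over the group whose target is $F_i$. Then $|\bar b_i-b_i|\le\delta_0$, so $u=N'\sum_it_i\bar b_i$ with $|t_i|\le C|u|/N$. Choose $c_0$ so that $|t_i|\le p$. In the second copy, change the probabilities of (active and heads, active and tails) in group $i$ from $(p,p)$ to $(p-t_i,p+t_i)$. Couple so that each particle's outcome changes with probability $|t_i|$, independently of the others. This gives the three displayed properties. The entropy per particle is at most $2t_i^2/p$. Entropy adds over independent particles and does not increase when we pass to $Y'$.
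\end{proof}

\subsection{Small discrepancies}

Fix $\eta>0$ and a tail event $B$ of the path space $\cM^{\mathbb N}$. From now on, constants may depend on $\eta$, but not on $B$. Let $\P_{n,\mu}$ be the law of the chain started from $\mu$ at time $n$, and put
\[
G_n=\{X_k\text{ is $\eta\rho^k$-rich for all }k\ge n\},\qquad h_n(\mu)=\P_{n,\mu}(B),\qquad r_n(\mu)=\P_{n,\mu}(G_n^c).
\]
Since $G_s\subset G_n$ for $n\ge s$, L\'evy's zero--one law shows that, almost surely and from any start,
\begin{equation}\label{levy}
h_n(X_n)\to\one_B,\qquad\text{and}\qquad r_n(X_n)\to0\ \text{ on }\textstyle\bigcup_sG_s .
\end{equation}

\begin{prop}\label{small}
For all $n$, $\mu$ and $\nu$,
\[
|h_n(\mu)-h_n(\nu)|\le C\rho^{-n/2}|\mu-\nu|+r_n(\nu).
\]
\end{prop}

\begin{proof}
We couple $X\sim\P_{n,\mu}$ with $X'\sim\P_{n,\nu}$, and write $\Delta_k=X_k-X_k'$. At time $k$ we make an attempt, provided all earlier attempts were made and succeeded, and $X_k'$ is $\eta\rho^k$-rich. Otherwise the copies move independently.

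An attempt fails outright if $|\Delta_k|>\eta\rho^k/2$. If not, the common part $\omega=X_k\wedge X_k'$ is $\eta\rho^k/2$-rich. Generate the children $(Z,Z')$ of $X_k-\omega$ and $X_k'-\omega$ by Lemma \ref{match}. Then generate the children $(Y,Y')$ of $\omega$ by Lemma \ref{coins}(a), with $d=-\bc(Z-Z')$. Put $X_{k+1}=Y+Z$ and $X'_{k+1}=Y'+Z'$. Given $(Z,Z')$, each of $Y$ and $Y'$ has law $Q(\omega,\cdot)$, so both copies make the correct transition. The attempt succeeds if the event in Lemma \ref{coins}(a) occurs.

Given the past, the attempt fails with probability at most $C\rho^{-k/2}|\Delta_k|$. For large $C$ this also covers outright failure. On success, $[\Delta_{k+1}]=0$ and $|\Delta_{k+1}|\le2|Z-Z'|$. Let $y_k$ be the expectation of $|\Delta_k|$ on the event that attempt $k$ is made. Lemma \ref{match} gives $y_{n+1}\le C|\mu-\nu|$, and $y_{k+1}\le y_k/2$ for $k>n$. Hence $\sum_ky_k\le C|\mu-\nu|$.

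It follows that all attempts are made and succeed, except with probability at most $C\rho^{-n/2}|\mu-\nu|+r_n(\nu)$. When they do, $\sum_k|\Delta_k|<\infty$ almost surely. The two paths then agree from some time on, so both or neither belong to $B$.
\end{proof}

\subsection{Steering}

Proposition \ref{small} disposes of discrepancies of $o(\rho^{n/2})$ particles. We now reach that regime from configurations which may have no particle in common. Fix $K\ge1$, on which constants may also depend, and suppose that
\begin{equation}\label{close}
|\mu|+|\nu|\le K\rho^s,\qquad|\ip{f^+}{\mu-\nu}|\le K\rho^{s/2}.
\end{equation}
No closeness is assumed in the other modes. We first choose a deterministic path for the $f$-coordinates of the discrepancy to follow.

\begin{lem}\label{path}
Under \eqref{close} there are $z_n\in\R^{\bar m}$, $n\ge s$, with $z_s=\ip f{\mu-\nu}$ and $z_n=0$ for all large $n$, such that $a_n=z_{n+1}-Az_n$ satisfies
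\[
\sum_{n\ge s}\rho^{-n}|a_n|^2\le C,\qquad\text{and}\qquad|z_n|\le C\rho^s\rho^{3(n-s)/4}.
\]
\end{lem}

\begin{proof}
Set $z_n^+=0$ for $n>s$. By \eqref{close} this contributes at most $CK^2$ to the sum.

For the critical coordinates put $R=\rho^{-1/2}A_0$, whose eigenvalues have modulus one, and $y_0=\rho^{-s/2}z_s^0$. We seek $k$ and controls $w_0,\dots,w_{k-1}$ with $\sum_j|w_j|^2\le1$ such that the recursion $y_{j+1}=Ry_j+w_j$ reaches $y_k=0$. Let
\[
\Gamma_k=\sum_{j=1}^kR^{-j}(R^{-j})^\top,\qquad w_j=-(R^{-j-1})^\top\Gamma_k^{-1}y_0 .
\]
Then $y_k=0$ and $\sum_j|w_j|^2=y_0\cdot\Gamma_k^{-1}y_0$.

For $v\ne0$ we have $\inf_j|(R^{-j})^\top v|>0$. Indeed, in a complex basis making $(R^{-1})^\top$ upper triangular, the last non-zero coordinate of $v$ keeps its modulus. So $v\cdot\Gamma_kv$ increases to infinity, uniformly on the unit sphere by Dini's theorem. Thus $\Gamma_k^{-1}\to0$, and any large $k$ will do.

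Put $y_j=0$ for $j>k$ and $z^0_{s+j}=\rho^{(s+j)/2}y_j$. This contributes at most $\rho$ to the sum. Finally, $|y_0|\le C\rho^{s/2}$ and $|w_j|\le1$, so $|y_j|\le C(1+j)^{\bar m}\rho^{s/2}$ with $C$ independent of $k$. The bound on $z_n$ follows.
\end{proof}

\begin{prop}\label{steer}
There is $H=H(K,\eta)<\infty$ such that, whenever $\eta\rho^s\ge L$ and \eqref{close} holds,
\[
h_s(\mu)\le\frac{H}{\log\big(1+(h_s(\nu)+r_s(\nu))^{-1}\big)}+H\rho^{-s}.
\]
\end{prop}

\begin{proof}
\emph{Step 1: construction.} We build $(X_n,X_n')_{n\ge s}$, starting from $(\mu,\nu)$, with joint filtration $(\cG_n)$. Put
\[
\Delta_n=X_n-X_n',\qquad u_n=z_{n+1}-A\ip f{\Delta_n}.
\]
Let $\tau$ be the first $n\ge s$ at which $X_n'$ is not $\eta\rho^n$-rich or $|u_n|>c_0\eta\rho^n$.

For $n<\tau$, take $(Z,Z')$ from Lemma \ref{match} applied to $(X_n,X_n')$. Take $(Y,Y')$ from Lemma \ref{coins}(b) applied to $X_n'$, with $N=\eta\rho^n$ and $u=u_n$. Since $Y$ and $Z'$ have the same law, the two pairs can be glued so that $Y=Z'$. Set $X_{n+1}=Z$ and $X'_{n+1}=Y'$. From time $\tau$ on, both copies move according to $Q$. Thus $X$ has law $\P_{s,\mu}$, while the law of $X'$ is a perturbation of $\P_{s,\nu}$.

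On $\{n<\tau\}$ we have $\Delta_{n+1}=(Z-Z')+(Y-Y')$. We write this as
\begin{equation}\label{dyn}
\Delta_{n+1}=\Delta_nM+U_n+\xi_{n+1},\qquad U_n=\E[Y-Y'\mid\cG_n],
\end{equation}
so that $\xi_{n+1}$ is conditionally centred. The two lemmas give $\ip f{U_n}=u_n$, $|U_n|\le C|u_n|$, and
\begin{align}
\E[\ip g{\xi_{n+1}}^2\mid\cG_n]&\le C\|g\|^2(|\Delta_n|+|u_n|),\label{noise}\\
\E[\,|\Delta_{n+1}|\mid\cG_n]&\le\tfrac14|\Delta_n|+C[\Delta_n]+C|u_n| .\label{contract}
\end{align}
With the convention $\xi_s=0$, the choice of $u_n$ yields
\begin{equation}\label{feedback}
\ip f{\Delta_n}=z_n+\ip f{\xi_n},\qquad u_n=a_n-A\ip f{\xi_n},\qquad s\le n\le\tau .
\end{equation}
The point of \eqref{noise} is that the noise to be corrected is governed by the size of the discrepancy, not of the population.

\medskip\noindent\emph{Step 2: size of the discrepancy.} Let $e_n=\E[\,|\Delta_n|+|u_n|;\,n\le\tau]$, which is finite by induction, and let
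\[
I_n=\rho^s\gamma^{n-s}+\sum_{k=s}^{n+1}\gamma^{n-k}|z_k|+\sum_{k=s}^{n-1}\gamma^{n-k}\sqrt{e_k}.
\]
Apply \eqref{split} to $g=\one_{E_j}$ and iterate \eqref{dyn}. On $\{n\le\tau\}$ this gives
\[
\Delta_n(E_j)=v\cdot\ip f{\Delta_n}+\ip{M^{n-s}\tilde g}{\Delta_s}+\sum_{k=s}^{n-1}\ip{M^{n-1-k}\tilde g}{U_k+\xi_{k+1}} .
\]
By \eqref{noise}, $\E[\,|\ip{g'}{\xi_{k+1}}|;k<\tau]\le C\|g'\|\sqrt{e_k}$ for every bounded $g'$. Also $|a_k|\le|z_{k+1}|+C|z_k|$. Together with \eqref{feedback}, these bounds show that
\[
\E\big[\,[\Delta_n]+|u_n|;\,n\le\tau\big]\le CI_n .
\]
Since $I_n$ is increasing, iterating \eqref{contract} now gives $e_n\le CI_n$.

Suppose that $\beta>\gamma$, $b\ge\rho^s$ and $|z_k|\le b\beta^{k-s}$ for all $k$. Put $x_n=\max_{s\le k\le n}e_k/(b\beta^{k-s})$. As $b\beta^{k-s}\ge1$, we have $\sqrt{e_k}\le\sqrt{x_n}\,b\beta^{k-s}$ for $k\le n$. The inequalities $e_k\le CI_k$ then give $x_n\le C_\beta(1+\sqrt{x_n})$. Hence $e_n\le C_\beta'\,b\beta^{n-s}$.

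We use this twice. With $\beta=\rho^{3/4}$, Lemma \ref{path} allows $b=C\rho^s$. With $\beta\in(\gamma,\sqrt\rho)$, some finite $b$ is allowed, because $z_k$ is eventually zero. Therefore
\begin{equation}\label{en}
e_n\le C\rho^s\rho^{3(n-s)/4}\quad(n\ge s),\qquad\text{and}\qquad\lim_{n\to\infty}\rho^{-n/2}e_n=0 .
\end{equation}

\medskip\noindent\emph{Step 3: cost.} By \eqref{noise}, \eqref{feedback}, Lemma \ref{path} and \eqref{en},
\begin{equation}\label{cost}
\sum_{n\ge s}\rho^{-n}\E[\,|u_n|^2;n\le\tau]\le C\sum_{n\ge s}\rho^{-n}(|a_n|^2+e_n)\le C .
\end{equation}
Given $\cG_n$, the law of $X'_{n+1}$ has entropy at most $C\rho^{-n}|u_n|^2\one_{\{n<\tau\}}$ relative to $Q(X_n',\cdot)$. By convexity of relative entropy and the chain rule, the law of the whole path $X'$ has entropy at most a constant $H_0$ relative to $\P_{s,\nu}$. In particular it is absolutely continuous, and the entropy inequality gives
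\begin{equation}\label{entropy}
\P(X'\in B\cup G_s^c)\le\frac{H_0+\log2}{\log\big(1+(h_s(\nu)+r_s(\nu))^{-1}\big)} .
\end{equation}
If $\tau<\infty$ and $X'\in G_s$, then $|u_\tau|>c_0\eta\rho^\tau$. So \eqref{cost} and Markov's inequality give
\begin{equation}\label{stop}
\P(\tau<\infty,\ X'\in G_s)\le C\rho^{-s}.
\end{equation}

\medskip\noindent\emph{Step 4: conclusion.} By absolute continuity, \eqref{levy} holds for $X'$ as well as for $X$. On $\{\tau=\infty\}$ we have $X'\in G_s$. Proposition \ref{small} and \eqref{en} therefore give
\[
\E\big[\,|\one_B(X)-\one_B(X')|;\tau=\infty\big]\le\limsup_{n\to\infty}\Big(C\rho^{-n/2}e_n+\E[r_n(X_n');\tau=\infty]\Big)=0 .
\]
Hence $h_s(\mu)=\P(X\in B)$ is at most the sum of the left-hand sides of \eqref{entropy} and \eqref{stop}.
\end{proof}

\section{The tail $\sigma$-field in the general setting}\label{sec:general}

\subsection{Proof of Theorem \ref{general}}

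\begin{proof}[Tail events]
Let $X$ and $X'$ be copies of the process which have the same $\W$ and are conditionally independent given $\W$. Let $\Omega_*=\{W>0,\ X\in B,\ X'\notin B\}$. Then
\[
\P(\Omega_*)=\E\big[\one_{\{W>0\}}\,\P(B\mid\W)\,(1-\P(B\mid\W))\big],
\]
so it suffices to show that $\P(\Omega_*)=0$.

Suppose not. Choose $\eta>0$ such that $\Omega_\eta=\Omega_*\cap\{W\min_l\pi(S_l)>\eta\}$ has positive probability. On $\Omega_\eta$, Lemma \ref{mart} shows that $X'\in\bigcup_sG_s$. By \eqref{levy}, almost surely on $\Omega_\eta$,
\begin{equation}\label{apart}
h_s(X_s)\to1\qquad\text{and}\qquad h_s(X_s')+r_s(X_s')\to0 .
\end{equation}

On the other hand, the sequences $\rho^{-s}|X_s|$ and $\rho^{-s/2}|\ip{f^+}{X_s}-A_+^s\W|$ are tight, by (M2) and \eqref{rate} applied conditionally on $X_0$. The same holds for $X'$, with the same $\W$. We can therefore choose $K$ such that, for every $s$, the pair $(X_s,X_s')$ satisfies \eqref{close} with probability at least $1-\P(\Omega_\eta)/2$. With positive probability, $\Omega_\eta$ then occurs and \eqref{close} holds for infinitely many $s$. Along these $s$, \eqref{apart} contradicts Proposition \ref{steer}.
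\end{proof}

\begin{proof}[Absolute continuity]
Let $\chi_x(\theta)=\E_{\delta_x}\e^{i\theta\cdot\W}$ for $\theta\in\R^m$. By Lemma \ref{mart}, $\chi_y(\theta)=1+i\theta\cdot f^+(y)+O(|\theta|^2)$, uniformly in $y$. For $x$ in the source of $F_i$, the branching property gives
\[
|\chi_x(A_+^\top\theta)|\le1-2p+p|1+w|,\qquad w=\int\chi_y(\theta)\,q_x(\dd y),
\]
and $|1+w|^2\le4-|1-w|^2$. By \eqref{basis}, there is thus $\delta>0$ such that, for each $|\theta|\le\delta$, we have $|\chi_x(A_+^\top\theta)|\le1-c|\theta|^2$ throughout one of the sources.

Choose $S_0=\{\varphi\ge c'\}$ with $c'>0$ and $\pi(S_0)>0$. By (M2) there is $k$ such that $\rho^k>2$ and $M^k\one_{S_l}\ge4$ on $S_0$ for $0\le l\le L$. Let
\[
O_j=\{X_{jk}(S_l)\ge2^j\text{ for all }0\le l\le L\}.
\]
On $O_j$, given $\cF_{jk}$, each $X_{(j+1)k}(S_l)$ dominates a sum of $2^j$ independent non-negative variables with means at least $4$ and bounded second moments. The exponential lower-tail bound for such sums gives $\P(O_j\setminus O_{j+1})\le C\exp(-c2^j)$.

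For large $\vartheta\in\R^m$, let $j$ be the least integer for which $\theta=(A_+^\top)^{-jk-1}\vartheta$ satisfies $|\theta|\le\delta$. Then $|\theta|\ge c\delta$ and $j\ge c\log|\vartheta|$. On $O_j$,
\[
\big|\E[\e^{i\vartheta\cdot\W}\mid\cF_{jk}]\big|=\prod_{x\in X_{jk}}|\chi_x(A_+^\top\theta)|\le\exp(-c2^j).
\]
Fix $j_0$ and put $O=\bigcap_{n\ge j_0}O_n$. For $j\ge j_0$, this event differs from $\bigcap_{j_0\le n\le j}O_n\in\cF_{jk}$ by an event of probability at most $C\exp(-c2^j)$. Hence $|\E[\e^{i\vartheta\cdot\W};O]|\le C\exp(-c|\vartheta|^c)$. This is integrable, so $\P(\W\in\cdot\,,O)$ has a density. By Lemma \ref{mart}, the events $O$ almost surely cover $\{W>0\}$ as $j_0\to\infty$.
\end{proof}

\subsection{Remarks on BBM}

Consider Brownian motion with drift $a$, killed on leaving $(0,K)$ and splitting in two at rate $\beta$, as in \cite{HHeK}. Observe it at integer times. The eigenfunctions $f_k(x)=\e^{-ax}\sin(k\pi x/K)$ have exponents $\lambda_k=\beta-a^2/2-k^2\pi^2/(2K^2)$. If $\lambda_1>0$, conditions (M1), (M2) and (M4) are immediate. For (M3), branching is unlikely before a small time $\delta$, and the law of the killed motion at time $\delta$ is continuous in total variation as a function of $x\in[0,K]$.

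So, on $\{W>0\}$, the tail $\sigma$-field is generated by the limits of $\e^{-\lambda_kt}\ip{f_k}{X_t}$ for exactly those $k$ with
\[
(2k^2-1)\pi^2<(2\beta-a^2)K^2 .
\]
The dimension of the boundary goes up by one each time the width of the strip passes one of these thresholds.

\section{Proof of Theorem \ref{main}}\label{sec:NBP}

Let $\ell=\operatorname{diam}(D)/\upsilon_{\min}$, which bounds the duration of a flight, so that $T=6\ell$. We verify (M1)--(M4) for $(X_{nT})$, with $E=D\times V$, $M=\psi_T$, $\rho=\e^{\lambda_*T}$ and $\pi=\tilde\varphi\,\dd r\,\dd\upsilon$. By (H1) and (H4), the population and the number of collisions are dominated by a Markov branching process with constant rate and bounded offspring. This gives (M1). The main point is (M3), for which we need a smoothing property of whole families.

\begin{lem}\label{smooth}
Let $Q_0(x,\cdot)$ be the law of $X_{3\ell}$ under $\P_{\delta_x}$. For every $\epsilon>0$ there is a finite measure $\Theta_\epsilon$ on $\cM$ such that $(Q_0(x,\cdot)-\Theta_\epsilon)^+$ has mass at most $\epsilon$ for all $x$. Moreover, the intensity of $X_{3\ell}$ is absolutely continuous.
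\end{lem}

\begin{proof}
Record the collisions before time $3\ell$ as an ordered tree $\mathbf t$, rooted at the first collision. Mark each outgoing flight according to whether it ends in a collision, leaves $D$, or is still in progress at time $3\ell$. Call flights of the last kind \emph{live}. The number of collisions is tight, uniformly in $x$, and $X_{3\ell}=0$ if there is no live flight. It is therefore enough to treat the contribution of one marked tree $\mathbf t$ having a live flight.

The flights out of the root end by time $2\ell$, so none of them is live. Let $\mathbf z$ consist of the space-time points $z_w\in\R^4$ of the collisions other than the root, together with the velocities of the live flights. A live flight from $z_w=(t_w,r_w)$ with velocity $\upsilon'$ contributes the atom
\begin{equation}\label{atom}
\big(r_w+(3\ell-t_w)\upsilon',\ \upsilon'\big).
\end{equation}
Thus $X_{3\ell}$ is a function of $(\mathbf t,\mathbf z)$, and this function does not depend on $x$.

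By (H1) and (H5), on the event that the tree is $\mathbf t$, the emitted velocities and the durations of the flights ending in collisions have a joint density bounded by a constant depending only on $\mathbf t$. Integrate out the velocities of the flights that leave $D$. For each flight joining two collisions, change variables from its duration and velocity $(s,\upsilon')$ to $(s,y)=(s,s\upsilon')$. For $x=(r,\upsilon)$, the density of $\mathbf z$ is then at most
\[
C_{\mathbf t}\int_0^\ell G_{(t,r+t\upsilon)}(\mathbf z)\,\dd t,\qquad G_z(\mathbf z)=\prod_{w\ne{\rm root}}k\big(z_w-z_{{\rm parent}(w)}\big).
\]
Here $z_{\rm root}=z$, and $k(s,y)=s^{-3}\one_{\{0<s\le\ell,\ y\in sV\}}$ belongs to $L^1(\R^4)$.

The functions $G_z$ are translates of a single integrable function, and $z$ ranges over a bounded set. They therefore form a totally bounded subset of $L^1$. If $G$ is the pointwise maximum of a finite $\delta$-net, then $\int(G_z-G)^+\le\delta$ for all such $z$. By convexity, the same holds for averages of the $G_z$. Taking the image under $\mathbf z\mapsto X_{3\ell}$, with $\delta$ small, proves the first claim. The second follows from \eqref{atom}, since $\mathbf z$ has a density.
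\end{proof}

\emph{Condition (M3).} By Lemma \ref{smooth}, all the $Q_0(x,\cdot)$ are absolutely continuous with respect to one probability measure $\Theta$. So $Q_0(\mu,\cdot)\ll\Theta^{*|\mu|}$, and $\mu\mapsto Q_0(\mu,\cdot)$ is a measurable map into the separable space $L^1(\sum_{k\ge0}2^{-k}\Theta^{*k})$. Given $\epsilon$, there is thus a Markov kernel $Q'$, taking finitely many values, with
\[
\int\|Q_0(\mu,\cdot)-Q'(\mu,\cdot)\|_{\rm TV}\,\Theta_\epsilon(\dd\mu)\le\epsilon .
\]
Consequently $Q(x,\cdot)=\int Q_0(x,\dd\mu)Q_0(\mu,\cdot)$ lies within $2\epsilon$ of the convex hull of those values, for every $x$. That hull is compact, which proves (M3). As shown in Section 2.1, it follows that $M$ is compact.

\medskip
\emph{Condition (M2).} Theorem \ref{PF} gives $\rho^{-n}M^ng\to\ip g\pi\varphi$ in $L^\infty$ for each bounded $g$. Since $M(x,\cdot)$ is absolutely continuous, one more application of $M$ makes the convergence uniform over all $x$. Since $M$ maps the unit ball to a relatively compact set, the convergence is also uniform over $\|g\|\le1$.

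\medskip
\emph{Condition (M4).} The measure $\pi$ is equivalent to Lebesgue measure, so $M(x,\cdot)\ll\pi$. Any neutron may leave $D$ without a collision, so $Q(x,\{0\})>0$. Let $\pi(F)>0$. Then $\ip{M\one_F}\pi=\rho\,\pi(F)>0$, so $M\one_F(x)>0$ on a set of positive $\pi$-measure. For such $x$ and some $k$, the broken lines that start from $x$, have $k$ collisions, stay in $D$ and end in $F$ at time $T$ form a set of positive Lebesgue measure in their collision times and velocities. As $\kappa_1>0$, with positive probability the entire process up to time $T$ consists of one such line. This proves (M4).

\medskip
We can now apply Theorem \ref{general}. If $B\in\cT$, its conditional probability given the history up to time $nT$ is a function of $X_{nT}$, and converges almost surely to $\one_B$. So $B$ agrees almost surely with a tail event of $(X_{nT})$. Theorem \ref{general} deals with $B\cap\{W>0\}$. On $\{W=0\}$ the process is eventually zero, by Theorem \ref{PF}, and $\one_B$ is constant there. Since $\W$ is $\cT$-measurable, this proves (i). Part (ii) is the second assertion of Theorem \ref{general}.

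For (iii), the Markov property shows that the distance at time $t$ equals the distance between $\P_\mu$ and $\P_\nu$ on $\sigma(X_s:s\ge t)$. By reverse martingale convergence, this decreases to their distance on $\cT$. Now apply (i) under $(\P_\mu+\P_\nu)/2$.\qed

\section{Proof of Theorem \ref{GW}}

Let $E=\{1,\dots,J\}$ and take the singletons as cells. Conditions (M1)--(M3) hold, and $\{W=0\}$ is the extinction event \cite{KS1}. Condition (M4) may fail, because the population may be confined to a coset of a lattice. We show that enough coins exist within that lattice.

Let $\Lambda_k\subset\Z^J$ be the set of differences of two possible values of $X_k$ obtained from one and the same initial configuration, which is arbitrary. Adding initial configurations shows that $\Lambda_k$ is a group. It is generated by the differences arising from a single ancestor. Every type occurs as a child of some type, and we may vary the descendants of that child alone, so $\Lambda_k\subset\Lambda_{k+1}$. An increasing sequence of subgroups of $\Z^J$ is eventually constant, say equal to $\Lambda$ from $k_0$ on. Replacing $(X_n)$ by $(X_{nk_0})$ changes neither $\W$ nor, up to null sets, the tail $\sigma$-field. So we assume $\Lambda_k=\Lambda$ for all $k\ge1$.

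We claim that if $\mu-\nu\in\Lambda$, then $\mu'-\nu'\in\Lambda$ for any possible successors $\mu'$ of $\mu$ and $\nu'$ of $\nu$. Write $\mu-\nu=\alpha-\beta$, where $\alpha$ and $\beta$ are possible successors of a single configuration. Let $\alpha',\beta'$ be possible successors of $\alpha,\beta$. Both $\mu'+\beta'$ and $\nu'+\alpha'$ are possible successors of $\mu+\beta=\nu+\alpha$, so they differ by an element of $\Lambda_1$. Also $\alpha'-\beta'\in\Lambda_2$. The claim follows.

Taking expectations, we see that the real span of $\Lambda$ is invariant under $M$. Hence
\[
\mathcal U=\{\ip f\Delta:\Delta\in\operatorname{span}\Lambda\}
\]
is invariant under $A$. It is the direct sum of its $A_+$ and $A_0$ parts, because the two projections are polynomials in $A$.

Choose a basis $d_1,\dots,d_q$ of $\Lambda$. For each $i$, some configuration $\omega_i$ has two possible successors differing by $d_i$, each of probability at least some $p\in(0,1/2)$. A bundle of particles with composition $\omega_i$ thus acts as a coin: it is active with probability $2p$, and then chooses fairly between these two successors. Take all the singletons as sources. For $N$ above a fixed constant, which plays the role of $L$, an $N$-rich configuration contains $\lfloor cN\rfloor\ge1$ disjoint bundles of each kind.

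The proof of Lemma \ref{coins} now applies with bundles in place of particles. Part (a) holds for $d\in\Lambda$: write $d=\sum_in_id_i$, where $\sum_i|n_i|\le C|d|_1$, and shift the number of heads of the $i$th kind by $n_i$. On success $Y-Y'=d$. Part (b) holds for $u\in\mathcal U$, since the vectors $\ip f{d_i}$ span $\mathcal U$.

When $\mu-\nu\in\Lambda$, nothing more is used in Propositions \ref{small} and \ref{steer}. Both copies make only possible transitions, so by the claim every $\Delta_n$, and every vector $d$ in Proposition \ref{small}, lies in $\Lambda$. Carrying out Lemma \ref{path} for the restriction of $A$ to $\mathcal U$ gives $z_n\in\mathcal U$, and hence $u_n\in\mathcal U$. Finally, our assumption on $X_0$ ensures that, for large $s$, any two possible values of $X_s$ differ by an element of $\Lambda$. The argument for tail events in Section \ref{sec:general} therefore goes through unchanged.\qed

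\medskip
We record two applications. In the first, types are passed down the $b$-ary tree, $b\ge2$, independently along each edge, according to a primitive stochastic matrix $P$. The \emph{census} $X_n$ counts the types at depth $n$. Let $\theta$ be the largest modulus of an eigenvalue of $P$ other than $1$.

\begin{cor}\label{census}
We have $\|\P_{\delta_x}(X_n\in\cdot)-\P_{\delta_y}(X_n\in\cdot)\|_{\rm TV}\to0$ for all root types $x,y$ if and only if $b\theta^2\le1$.
\end{cor}

For $b\theta^2\ne1$ this is the theorem of Mossel and Peres \cite{MP}. The addition is the case of equality, for an arbitrary channel.

\begin{proof}
Here $M=bP$, $\rho=b$, and $W$ is constant. For large $n$, the configuration $b^n\delta_1$ can be reached at time $n$ from every root type. So Theorem \ref{GW} applies with a uniformly chosen root. If $b\theta^2\le1$, then $m=1$ and the tail $\sigma$-field is trivial. The distances then vanish, as in the proof of Theorem \ref{main}(iii). If $b\theta^2>1$, then $\E_{\delta_x}\W=f^+(x)$ depends on $x$, so they do not all vanish.
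\end{proof}

In the second application, $U_n$ is the composition after $n$ draws of an urn with a fixed non-empty initial composition. A drawn ball of colour $x$ is returned together with $R_{xy}$ balls of each colour $y$. The non-negative integer matrix $R$ is irreducible, with all row sums equal to $a>0$. Let $f^+$ be a real basis of the sum of its generalised eigenspaces for the eigenvalues with real part greater than $a/2$, and write $Rf^+=R_+f^+$.

\begin{cor}\label{urn}
Up to null sets, the tail $\sigma$-field of $(U_n)$ is generated by $Z=\lim_nn^{-R_+/a}\ip{f^+}{U_n}$.
\end{cor}

\begin{proof}
Use the embedding of Athreya and Karlin \cite{AK}, in which each ball is drawn at rate one. This gives a branching process $(X_t)$ with mean semigroup $\e^{tR}$ and jump chain $U$. The total $|X_t|$ determines the number of draws, so a tail event $B$ of $U$ is a tail event of $X$. By Theorem \ref{GW}, applied at integer times, $B\in\sigma(\W)$ up to a null set.

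Let $W=\lim_t\e^{-at}|X_t|>0$. The $n$th jump time $t_n$ satisfies $\e^{at_n}/n\to a/W$, so $Z=(a/W)^{R_+/a}\W$. Thus $\one_B$ is a function of $(W,Z)$. Since the urn is balanced, $W$ is independent of $U$. Conditioning on $U$ shows that $\one_B$ is a function of $Z$. Conversely, $Z$ is tail measurable.
\end{proof}

\section{Concluding remarks}\label{sec:end}

The answer in Theorem \ref{general} is expressed through the mean semigroup, but the mean semigroup alone does not guarantee it. Let a particle at $x\in\R/\Z$ have two children, at $U$ and $x-U$, where $U$ is uniform. Then $M$ has rank one and $\W$ is constant. Yet the sum of all positions never changes, so a random starting point is remembered for ever. The density condition in (H5), which Theorem \ref{SLLN} does not need, excludes exact relations of this sort between siblings.

Three questions are not addressed here. First, we describe only bounded harmonic functions, and not the full Martin boundary. Second, when the offspring variance is infinite, the threshold $\lambda_*/2$ should move with the tail of the offspring law. Third, the proof controls finitely many modes. It says nothing about branching Brownian motion on the whole line, where there is a continuum of additive martingales.

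\section*{Glossary of notation}
\begin{center}
\begin{tabular}{lll}
\hline
Notation & Description & Introduced\\
\hline
$\cT$, $\W$, $W$ & Tail $\sigma$-field, martingale limits, leading limit & \S1.2, \S1.3\\
$Q$, $M$ & Offspring kernel and mean operator & \S2.1\\
$\rho$, $\varphi$, $\pi$ & Leading eigenvalue, eigenfunction, eigenmeasure & (M2)\\
$f^+$, $f^0$, $A_+$, $A_0$ & Large and critical modes, and their matrices & \S2.1\\
$\bc(\Delta)$, $[\Delta]$ & Cell counts of $\Delta$ and their $\ell^1$ norm & \S2.1\\
$F_i$, $S_l$ & Targets and sources of the coins & \S2.2\\
$h_n$, $r_n$ & Conditional probabilities of $B$ and of $G_n^c$ & \S2.3\\
$z_n$, $u_n$ & Planned path and control & \S2.4\\
\hline
\end{tabular}
\end{center}

\end{document}
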